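# The Domino Effect in Density Peak Clustering: A Sharp Dimension Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Density peak clustering (DPC) and Quick Shift label an observation by following a chain of nearest neighbors of higher density. Their failures are commonly attributed to a *domino effect*, in which a few wrong links mislabel everything behind them. We determine when this effect survives in large samples. The data consist of a smooth multimodal signal and Gaussian nuisance coordinates, in total dimension $\sqrt{\log n}\ll d\ll\log n$. The outcome is governed by $r_n=\sqrt d\,n^{-1/d}$. If $r_n\to0$, DPC recovers the entire basins of attraction. If $r_n\to\infty$, almost every link is still correct, yet the adjusted Rand index tends to zero, even with the true density and the best choice of cluster centers. In between, DPC is inconsistent and its paths converge to an explicit simulated annealing diffusion. The critical sample size is therefore $d^{d/2}$. Gradient-guided paths follow the gradient flow on both sides of this threshold.

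## 1 Introduction

Density peak clustering (DPC; Rodriguez and Laio, 2014) and Quick Shift (Vedaldi and Soatto, 2008) build the same tree on a sample: the parent of an observation is the closest observation of higher density. Clusters are obtained by cutting a few edges. The natural population target is the partition into basins of attraction of the density modes (Chacón, 2015).

A label in this tree is inherited along a path, so one edge that crosses a basin boundary can mislabel a whole branch. This *domino effect* has motivated many variants of DPC (e.g., Xie et al., 2016; Seyedi et al., 2019). Zhang and Chen (2026) recently proposed gradient-guided DPC (GGDPC), which takes a gradient step before each neighbor search, and proved that its paths and clusters are consistent. Their theory does not cover the original rule. Arias-Castro and Qiao (2025, Section 6) ask for a proof or disproof of consistency of that rule over entire basins. To our knowledge, no published result says whether the domino effect is a small-sample nuisance or a real obstruction.

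We show that it can be either, and that the dimension decides which.

### 1.1 Main Contributions

We observe a fixed multimodal signal together with a growing number of Gaussian nuisance coordinates. The model contains the spherical Gaussian mixtures with a common variance and non-degenerate critical points. The typical nearest neighbor distance is
$$r_n=\sqrt d\;n^{-1/d}.$$

**1. Scaling limit of DPC paths:** In Section 3, we identify the limit of the uphill path whenever $r_n\to r\in[0,\infty]$. It is the gradient flow if $r=0$, and a Langevin diffusion with explicit coefficients otherwise.

**2. Convergence of DPC clustering:** In Section 4, we prove that DPC recovers the modal partition if $r_n\to0$. For small $r>0$, we obtain its limiting confusion matrix.

**3. The domino effect:** In Section 5, we prove that if $r>0$, no choice of $e^{o(d)}$ centers makes DPC consistent. If $r=\infty$, every such choice does no better than chance, although the fraction of wrong edges tends to zero. We also show that a gradient step repairs the paths in this regime.

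The transition occurs at $d=(2+o(1))\log n/\log\log n$. The three main theorems hold both for the true density and for a kernel density estimator computed from the same sample. Our arguments need $d\to\infty$, so they do not settle the question of Arias-Castro and Qiao in fixed dimension.

### 1.2 Other Related Work

Jiang (2017), Jiang et al. (2018), Verdinelli and Wasserman (2018), and Tobin and Zhang (2024) give guarantees for Quick Shift and DPC that concern modes and regions separated by density valleys. Azizyan et al. (2015) bound the risk of mode clustering in growing dimension under low-noise conditions. Biroli and Mézard (2024) study kernel density estimation when $\log n\asymp d$. Sousa and Magano (2026) observe numerically that density peaks become harder to identify as the dimension grows.

Locally, the DPC tree resembles the directed spanning forest of Baccelli and Bordenave (2007); see also Coupier et al. (2021) and Garcia-Sanchez (2025). From that literature we borrow the device of recording the region that a path has shown to be empty. Bonichon and Marckert (2011) derive deterministic limits for related planar navigations.

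Our diffusion limit is closer in spirit to those for Metropolis algorithms (Roberts et al., 1997; Jourdain et al., 2014; Kuntz et al., 2019), and a single step resembles a successful step of an evolution strategy (Akimoto et al., 2018). In those settings the process is Markov and the user chooses the step size. Here the sample determines both the steps and the way in which paths merge.

## 2 Problem Setup and Background

We write $B(y,t)$ for an open Euclidean ball, $\varphi$ and $\Phi$ for the standard normal density and distribution function, and $\varphi_D$ for the standard normal density on $\mathbb R^D$. The symbols $\lesssim$ and $\asymp$ hide constants that do not depend on $n$, and $\omega(d)$ denotes a quantity with $\omega(d)/d\to\infty$. Let $X_1,\dots,X_n$ be i.i.d. from a law $P$ with density $p$ on $\mathbb R^d$.

**Assumption 1** (Signal with nuisance coordinates). Write $y=(x,z)\in\mathbb R^s\times\mathbb R^D$, where $s$ is fixed and $d=s+D$. Then
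$$p(x,z)=f(x)\varphi_D(z),\qquad f(x)=\exp\{\psi(x)-\|x\|^2/2\},$$
where $\psi$ is a fixed $C^2$ function with bounded gradient and Hessian. The critical points of $f$ are non-degenerate, and $f$ has local modes $m_1,\dots,m_J$ with $J\ge2$.

The form of $f$ restricts only its tails, since $\psi$ is arbitrary on any bounded set. For a mixture $\sum_iw_i\,\mathcal N(\mu_i,I_d)$, take $\mathbb R^s$ to be the span of the means.

**Assumption 2** (Growth of the dimension). $d\to\infty$, $d=o(\log n)$, and $\log n=o(d^2)$.

This range contains the threshold $\log n\approx\frac12d\log d$. It implies $r_n=o(\sqrt d)$ and $1/r_n\le e^{o(d)}$. Smaller samples are treated in Proposition 4.

### 2.1 Density Peak Clustering

Given density values $\hat p(X_i)$, the *parent* of $X_i$ is the nearest $X_j$ with $\hat p(X_j)>\hat p(X_i)$. The distance between them is the *uphill distance* of $X_i$, and it is infinite at the root. Joining each observation to its parent gives the *DPC tree*. Selecting an observation as a *center* deletes the edge to its parent, and the resulting components are the clusters.

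**Assumption 3** (Density values). Either $\hat p=p$, in which case we set $h=0$, or
$$\hat p(y)=\frac1{nh^d}\sum_{i=1}^n\varphi_d\Big(\frac{y-X_i}h\Big)\qquad\text{with}\quad h\to0,\quad hn^{1/d}\to\infty.$$

### 2.2 Density Mode Clustering

Let $\mathcal C_j\subset\mathbb R^s$ be the basin of attraction of $m_j$ under the gradient flow of $\log f$. These sets are open and cover $\mathbb R^s$ up to a null set. The basins of $p$ are $\mathcal C_j\times\mathbb R^D$. The *label* of an observation is the index of its basin, and $\pi_j=\int_{\mathcal C_j}f$.

For a partition of the sample, let $F_1$, $F_2$ and $F_{12}$ be the fractions of pairs that share a label, a block, and both. The adjusted Rand index (Hubert and Arabie, 1985) satisfies
$$\mathrm{ARI}=\frac{2(F_{12}-F_1F_2)}{F_1+F_2-2F_1F_2},\qquad 1-\mathrm{ARI}=\frac{F_1+F_2-2F_{12}}{F_1+F_2-2F_1F_2}.\tag{1}$$
The denominator lies between $\min(F_1,1-F_1)$ and $1$, and $F_1\to\sum_j\pi_j^2\in(0,1)$ in probability.

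## 3 Scaling Limit of DPC Paths

Under the gradient flow of $\log p$, a typical point has squared norm about $de^{-2\sigma}$ at time $\sigma$. We use the same clock for DPC. Let $S_n(\sigma)$ be the signal part of the first vertex with $\|y\|^2\le de^{-2\sigma}$ on the uphill path from $X_1$.

Let $G(\mu)=\mu+\varphi(\mu)/\Phi(\mu)$, the mean of $\mathcal N(\mu,1)$ conditioned to be positive. Define
$$\theta_r(q)=\frac{\rho\sqrt q}{G\big(\rho(q-\frac12)/\sqrt q\big)}\quad\text{with }\rho=re^{(q-1)/2}\quad(r<\infty),\qquad\theta_\infty(q)=\frac q{q-\frac12}.$$
Put $\sigma_r=\infty$ for $r<\infty$ and $\sigma_\infty=\frac12\log2$.

**Theorem 1** (Scaling limit of the DPC path). *Suppose that Assumptions 1–3 hold and $r_n\to r\in[0,\infty]$. Then $S_n(0)$ differs from the signal part of $X_1$ by $o_P(1)$, and $S_n$ converges in law, uniformly on compact subsets of $[0,\sigma_r)$, to the solution of*
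$$dS_\sigma=\Big(1+\frac{\theta_r(q)}{2q}\Big)\nabla\log f(S_\sigma)\,d\sigma+\sqrt{\theta_r(q)}\,dB_\sigma,\qquad q=e^{-2\sigma},\quad S_0\sim f,\tag{2}$$
*where $B$ is a standard Brownian motion in $\mathbb R^s$.*

The proof is in Appendix C. Since $\theta_0=0$, the limit for $r=0$ is the gradient flow. For $r>0$, the additional terms form a Langevin dynamics that is reversible for $f^{1/q}$. Thus DPC performs simulated annealing at temperature $q$.

For $r=\infty$, equation (2) is a time change of the Langevin diffusion with stationary density proportional to $f^2$. It accumulates infinite time as $q\downarrow\frac12$. The path has therefore forgotten its starting basin by the time its squared norm is halved.

## 4 Convergence of DPC Clustering

*DPC with threshold $\lambda$* selects the observations whose uphill distance exceeds $\lambda$ and whose density value is at least the sample median. The second condition keeps outliers in the Gaussian tails from becoming centers.

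**Theorem 2** (Consistency and limiting confusion matrix). *Suppose that Assumptions 1–3 hold. For every sufficiently small $\lambda>0$ there is $r_0=r_0(f,\lambda)>0$ such that the following statements hold whenever $r_n\to r\in[0,r_0]$.*

*(a) With probability tending to one, DPC with threshold $\lambda$ selects exactly $J$ centers, one within distance $\lambda$ of each $(m_j,0)$.*

*(b) The solution of (2) converges almost surely to a mode $S_\infty$. The fraction of observations that have label $i$ and are assigned to the $j$-th center converges in probability to $\mathbb P(S_0\in\mathcal C_i,\ S_\infty=m_j)$.*

*In particular, $\mathrm{ARI}\to1$ in probability if $r_n\to0$.*

The proof is in Appendix D. It needs no condition on the basin boundaries or on the modal heights.

## 5 The Domino Effect

### 5.1 Failure for Every Choice of Centers

Let $\mathrm{ARI}^*_n(K)$ be the largest ARI that can be obtained by deleting at most $K$ edges of the DPC tree. It is the performance of an oracle that knows all the labels. It therefore bounds every version of DPC or Quick Shift that cuts this tree into at most $K+1$ clusters.

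**Theorem 3** (The domino effect). *Suppose that Assumptions 1–3 hold, $r_n\to r\in(0,\infty]$, and $1\le K_n\le e^{o(d)}$. The fraction of edges that join different basins tends to zero in probability. Nevertheless:*

*(a) if $r<\infty$, there is $c>0$ such that $\mathbb P\{\mathrm{ARI}^*_n(K_n)\le1-c\}\to1$;*

*(b) if $r=\infty$, then $\mathrm{ARI}^*_n(K_n)\to0$ in probability.*

The proof is in Appendix E. The theorem applies however far apart the fixed modes are, and it applies with $\hat p=p$. Neither a more accurate density estimate nor a better reading of the decision diagram can remove the error. The next result covers smaller samples, including those of polynomial size in $d$.

**Proposition 4** (Smaller samples). *Suppose that Assumption 1 holds, $\hat p=p$, $n\to\infty$, $\log n=O(d)$, and $K_n\log n=o(n)$. For every $\epsilon>0$ there is $c>0$ with $\liminf_n\mathbb P\{\mathrm{ARI}^*_n(K_n)\le1-c\}\ge1-\epsilon$.*

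The proof is in Appendix F. Applying Theorems 2 and 3 and Proposition 4 along subsequences gives the threshold.

**Corollary 5** (Sharp threshold). *Suppose that Assumption 1 holds, $\hat p=p$, $n,d\to\infty$, and $\log n=o(d^2)$. Some rule that selects a bounded number of centers achieves $\mathrm{ARI}\to1$ in probability if and only if $n^{1/d}/\sqrt d\to\infty$.*

For scale, $r_n=1$ corresponds to $n=10^5$ when $d=10$, and to $n\approx10^{13}$ when $d=20$.

### 5.2 The Effect of Gradient Guidance

Consider the oracle GGDPC rule of Zhang and Chen (2026). We use $\nabla\log p$ in place of $\nabla p$, because $p$ varies over exponentially many orders of magnitude. The path then moves from $y$ to the observation nearest to $y+\eta_n\nabla\log p(y)$, among those of higher density than $y$.

**Proposition 6** (Stability of gradient-guided paths). *Suppose that Assumptions 1 and 2 hold, $\eta_n\to0$, and $\eta_nn^{1/d}\to\infty$. Let $x_k$ be the signal part of the $k$-th vertex of the GGDPC path from $X_1$, and let $\gamma$ be the gradient flow of $\log f$ from $x_0$. For every $T<\infty$,*
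$$\max_{k\le T/\eta_n}\|x_k-\gamma(k\eta_n)\|\to0\quad\text{in probability}.$$

The proof is in Appendix G. When $1\ll n^{1/d}\ll\sqrt d$, gradient guidance thus turns a path that forgets its basin into one that follows the flow. The proposition concerns paths only and makes no claim about center selection.

## 6 Discussion

The nearest neighbor distance $r_n$ determines whether DPC follows the gradient, anneals, or loses the labels altogether. Three questions remain.

**1. Slowly growing dimension.** We use $\log n=o(d^2)$ to keep paths subexponentially long. Removing this condition calls for a renewal analysis of the explored region.

**2. Other nuisance laws.** Spherical symmetry makes the one-step law explicit. We expect the same threshold for general product noise, with different coefficients in (2).

**3. Centers for GGDPC.** When $r_n\to\infty$, no observation lies near a mode. We do not know whether cutting the GGDPC tree can still recover the basins.

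---

# Supplementary Materials

Assumptions 1–3 are in force in Appendices A–E, and all statements are for large $n$. For a random variable, $\|\cdot\|_j$ is the $L^j$ norm. We abbreviate total variation by TV.

## A One Step of the Uphill Path

Let $p_h$ be the convolution of $p$ with $\mathcal N(0,h^2I_d)$. Completing the square shows that, up to an additive constant, $(1+h^2)\log p_h$ equals the *level*
$$\ell(y)=\psi_h(x)-\frac{\|y\|^2}2,\qquad\psi_h(x)=(1+h^2)\log\mathbb E\exp\psi\Big(\frac x{1+h^2}+\frac{hZ}{\sqrt{1+h^2}}\Big),$$
where $Z\sim\mathcal N(0,I_s)$. The gradient and Hessian of $\psi_h$ are uniformly bounded, and $\psi_h\to\psi$ in $C^2$ on compact sets. Put
$$V(x)=\psi_h(x)-\frac{\|x\|^2}2,\quad W=\psi-\psi_h,\quad q(y)=-\frac{2\ell(y)}d,\quad a=\|z\|.$$
Then $\log p=\ell+W-\frac D2\log2\pi$, $V+W=\log f$, and $a^2=qd+2V(x)$. We first study *$\ell$-paths*, defined with $\ell$ in place of $\hat p$.

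Fix $R<\infty$. A state $y$ is *regular* if
$$\|x\|\le R,\qquad a^2\le2d,\qquad r_n+\|\nabla V(x)\|\le\epsilon_0a,$$
where $\epsilon_0$ is a small constant that depends only on $f$. A *bulk state* has $\|x\|\le R$ and $q$ in a fixed compact subset of $(0,2)$. Bulk states are regular.

### A.1 The Step Length

Let $U_y=\{\ell>\ell(y)\}$, $M_y(t)=nP(B(y,t)\cap U_y)$, and $\rho(y)=r_ne^{(a^2/d-1)/2}$.

**Lemma A.1.** *For regular $y$ and $t\le2r_n$,*
$$\log M_y(t)=d\log\{t/\rho(y)\}+O(dt^2/a^2)+O(\log d),$$
*where the first implied constant depends only on $f$.*

*Proof.* Stirling's formula gives $np(y)\mathrm{Leb}(B(y,t))=(t/\rho(y))^dd^{O(1)}$.

The Hessian of $\log p$ is bounded, $\|\nabla\log p(y)\|^2\le3d$, and the average of $e^{g\cdot\delta}$ over $\delta\in B(0,t)$ is at most $e^{\|g\|^2t^2/(2d)}$. Hence the average of $p$ over $B(y,t)$ is at most $p(y)e^{Ct^2}$. This gives the upper bound, because $t^2\le2dt^2/a^2$.

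For the lower bound, note that $\|\nabla\ell(y)\|\ge a$. The cap of $B(y,t)$ at height more than $Ct^2/a$ in the direction $\nabla\ell(y)$ therefore lies in $U_y$. It has relative volume at least $d^{-C}e^{-Cdt^2/a^2}$, and $p\ge p(y)e^{-Ct}$ on it. ∎

Since $e^{-1/2}\le\rho(y)/r_n\le e^{1/2}$, for small $\epsilon_0$ we obtain
$$M_y(r_n/2)\le e^{-cd},\qquad e^{cd}\le M_y(2r_n)\le e^{Cd}.\tag{3}$$

The *ideal chain* moves from a regular state $y$ to $y'$ with density proportional to
$$np(y')\,e^{-M_y(t)}\,\mathbf 1\{y'\in U_y,\ r_n/2\le t\le2r_n\},\qquad t=\|y'-y\|.$$
By (3), the normalizing constant is $1-O(e^{-cd})$. By Lemma A.1, $t/\rho(y)\to1$ in probability, uniformly over bulk states. The kernel commutes with rotations of $z$, so $(x,\ell)$ is itself a Markov chain.

### A.2 Moment Identities

Condition on $t$ and put $v=t^2/d$, which tends to zero. Write $y'=(x+u,z')$ and
$$b=-\frac{\langle z'-z,z\rangle}a,\qquad\Gamma=\ell(y')-\ell(y),\qquad A(u)=\psi_h(x+u)-\psi_h(x)-x\cdot u.$$
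Then $ab=\Gamma+t^2/2-A(u)$ and $\nabla A(u)=\nabla V(x)+O(\|u\|)$. Projecting the uniform measure on the sphere onto the coordinates $(u,b)$ shows that $(u,\Gamma)$ has density proportional to
$$e^{\Gamma+W(x+u)}(t^2-Q)_+^{(D-3)/2}\,\mathbf 1\{\Gamma>0\},\qquad Q=\|u\|^2+b^2.\tag{4}$$
Define
$$\tau=\frac{\Gamma+t^2/2}{a^2},\qquad\bar\tau=\frac{a\sqrt v+t^2}{a^2},\qquad\xi=\tfrac12\nabla_uQ,$$
where the gradient is taken at fixed $\Gamma$. Then
$$u=\xi+\frac ba\nabla A(u)=\xi+\Big(\tau-\frac{A(u)}{a^2}\Big)\nabla A(u).\tag{5}$$

**Lemma A.2.** *For regular $y$, conditionally on $t$, and with constants depending only on $f$ and $j$:*

*(a) $\|\xi\|_j\lesssim\sqrt v$, $\|\tau\|_j\lesssim\bar\tau$, and $\|\mathbb E\xi\|\lesssim v\,\mathbb E\|\nabla W(x+u)\|$;*

*(b) if $t\le1$, then $\mathbb E\Gamma\gtrsim v/\bar\tau$ and $\mathbb E\tau\gtrsim\bar\tau$.*

*Moreover, uniformly over bulk states, $\|u\|_j\lesssim\sqrt v$ and $\mathbb E\xi\xi^T=v(I_s+o(1))$.*

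*Proof.* Let $\tilde v=(t^2-Q)/(D-1)\le2v$. Integrating by parts against $(t^2-Q)_+^{(D-1)/2}$, first in $u$ and then in $\Gamma$, gives for $C^1$ functions $F$ and $j\ge1$
$$\mathbb E[F\xi]=\mathbb E[\tilde v(\nabla_uF+F\nabla W)],\qquad\mathbb E[\Gamma^jab]=a^2\,\mathbb E[\tilde v(j\Gamma^{j-1}+\Gamma^j)].\tag{6}$$

Let $\bar g=\sup_{\|u\|\le t}\|\nabla A(u)\|\lesssim\epsilon_0a$. We have $\nabla_u\xi=I_s+O(t/a+\bar g^2/a^2)$. Taking $F=\xi_i\|\xi\|^{2j-2}$ in (6) gives $\|\xi\|_{2j}^2\lesssim v(1+\|\xi\|_{2j})$, so $\|\xi\|_{2j}\lesssim\sqrt v$. Taking $F=1$ gives the bound on $\mathbb E\xi$.

Since $|A(u)|\le\bar g\|u\|$, equation (5) gives $\|u\|\le2\|\xi\|+2\bar g\tau$. It follows that
$$|A(u)|\le a\|\xi\|+\tfrac12(\Gamma+t^2/2).\tag{7}$$
Thus $ab\ge\Gamma/2-a\|\xi\|$. For $N=\|\Gamma\|_{j+1}$, the second identity in (6) and Hölder's inequality give
$$N^2\lesssim a\sqrt v\,N+a^2v(1+N).$$
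Hence $N\lesssim a\sqrt v+a^2v$, and (a) follows from $a^2v\le2t^2$.

These bounds also give $\mathbb EQ\lesssim v+t^4/a^2$, so $\mathbb E\tilde v\ge v/2$. At bulk states, $\bar g=O(1)$ and $t/a\to0$, so $\mathbb E\tilde v=v(1+o(1))$ and $\bar\tau=o(\sqrt v)$. The last assertion follows from the bound on $\|u\|$ and from (6) with $F=\xi_i$.

For (b), put $Z=2\Gamma+a\|\xi\|$. When $t\le1$ we have $\|Z\|_3\lesssim a\sqrt v$. By (6) with $j=1$ and (7), for any $L>0$,
$$\frac{a^2v}2\le\mathbb E[\Gamma(t^2+Z)]\le(t^2+La\sqrt v)\,\mathbb E\Gamma+\frac{\mathbb EZ^3}{La\sqrt v}.$$
The last term is $O(a^2v/L)$, so a large fixed $L$ gives $\mathbb E\Gamma\gtrsim v/\bar\tau$. The bound on $\mathbb E\tau$ follows by considering $t^2\ge a\sqrt v$ and $t^2<a\sqrt v$ separately. ∎

### A.3 A Gaussian Approximation

At a bulk state, put $\bar a=\sqrt{qd}$, $\beta=(\Gamma+t^2/2)/\bar a$ and $\tau^\circ=\beta/\bar a$. Under the *reference law* $\mathcal R_t$, the variable $\beta$ has density proportional to
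$$e^{\bar a\beta}(t^2-\beta^2)^{(D-3)/2}\quad\text{on }\big(t^2/(2\bar a),\,t\big),\tag{8}$$
and, given $\beta$,
$$u\sim\mathcal N\big(\tau^\circ\nabla V(x)+v\nabla W(x),\ vI_s\big).$$
The density (8) depends on the state only through $\ell$. Its logarithm has second derivative at most $-(D-3)/t^2$. Hence $\beta$ is sub-Gaussian at scale $\sqrt v$ about its mode, which is $\max\{t^2/(2\bar a),(1+o(1))\bar av\}$.

**Lemma A.3.** *Let $\kappa=v+1/d$. Uniformly over bulk states and $t\in[r_n/2,2r_n]$, the squared Hellinger distance between (4) and $\mathcal R_t$ is $O(\kappa^{3/2})$. The integral of (4) is of exact order $v^{s/2}\int_0^\infty e^\Gamma(t^2-\beta^2)_+^{(D-3)/2}d\Gamma$.*

*Proof.* Let $L=\kappa^{-1/20}$ and consider the set where $\|u\|\le L\sqrt v$ and $\beta\le L\sqrt{vd\kappa}$. Its complement has probability $O(\kappa^2)$ under both laws, by Lemma A.2 and the sub-Gaussian bound.

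On this set, $\beta^2/t^2\le L^2\kappa$ and $\tau^\circ\lesssim L\sqrt{v\kappa}$. We have $b=(\bar a\beta-A)/a$, $a=\bar a(1+O(1/d))$ and $A=\nabla V(x)\cdot u+O(\|u\|^2)$. Therefore
$$Q=\beta^2+\|u-\tau^\circ\nabla V(x)\|^2+O(L^3v\kappa),$$
and so
$$\tfrac{D-3}2\log(t^2-Q)=\tfrac{D-3}2\log(t^2-\beta^2)-\frac{\|u-\tau^\circ\nabla V(x)\|^2}{2v}+O(L^4\kappa).$$
Expand $W(x+u)$ to first order and complete the square. The two densities are then proportional on the set, up to a factor $e^{O(L^4\kappa)}$. Both claims follow, because $L^8\kappa^2\le\kappa^{3/2}$. ∎

## B From the Ideal Chain to the Sample

**Lemma B.1** (Decoupling). *Let $k,N\le e^{o(d)}$. Follow the $\ell$-paths from $X_1,\dots,X_k$. Stop each one by a stopping rule based on its $(x,\ell)$-coordinates, no later than step $N$ or its first non-regular vertex. The stopped paths are within $o(1)$ in TV of $k$ independent ideal chains, started from $P$ and stopped by the same rule. Given the stopped paths, the other observations are i.i.d. from $P(\cdot\mid\mathcal H^c)$, where $\mathcal H$ is the union of $B(y,\|y'-y\|)\cap U_y$ over all steps $y\to y'$.*

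*Proof.* Call a family of stopped paths *admissible* if its vertices are distinct, its steps have lengths in $[r_n/2,2r_n]$, and no vertex lies in $\mathcal H$. Such a family occurs exactly when its vertices are observations and all other observations avoid $\mathcal H$. This gives the last claim. If the family has $I$ steps, its density is
$$\frac{(n-k)!}{(n-k-I)!}\,\{1-P(\mathcal H)\}^{n-k-I}\prod_{\text{vertices}}p(y).$$
Here $nP(\mathcal H)\le\sum_{\text{steps}}M_y(t)\le e^{Cd}$, whereas $n=e^{\omega(d)}$. So this density is at least $1-o(1)$ times the ideal density. It remains to show that the ideal family is admissible with probability $1-o(1)$. By a union bound, it suffices to obtain a bound $e^{-cd}$ for each pair consisting of a ball and a vertex.

If the ball and the vertex belong to different paths, the nuisance directions of the center $y$ and of the vertex are independent and uniform. Except with probability $e^{-cd}$, their angle exceeds $\pi/3$. The vertex is then at distance at least $a/2>2r_n$ from $y$.

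Within one path, earlier vertices have lower levels and cause no conflict. Suppose that the current vertex $y$ lies outside an earlier ball $B'$, whose radius is at most $2r_n$. Choose $t^+$ with $M_y(t^+)=d$. By (3), $t^+\in[r_n/2,2r_n]$, and the next step is longer than $t^+$ with probability $O(e^{-d})$.

Let $e$ be the unit vector from $y$ toward the center of $B'$. Every $y+\delta\in B'\cap B(y,t^+)$ satisfies $\delta\cdot e\ge\|\delta\|^2/(8r_n)$. This intersection therefore lies in the ball of radius $t^+\sqrt{255/256}$ about $y+(t^+)^2e/(8r_n)$. Also $p\le p(y)e^{o(d)}$ on $B(y,2r_n)$. Lemma A.1 now gives
$$nP(B'\cap B(y,t^+))\le(255/256)^{d/2}e^{C\epsilon_0^2d+o(d)}\le e^{-cd}.$$
So the next vertex enters $B'$ with probability $O(e^{-cd})$. ∎

**Lemma B.2** (Coverage). *There is a constant $\Lambda_0$ with the following property. Attach to each $X_i$ at most one ball, determined by $X_i$, of radius at least $\Lambda_0r_n$ and contained in $\{\|y\|^2\le5d\}$. With probability tending to one, each ball contains another observation.*

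*If $\liminf r_n>0$, there is $\Lambda$ such that, with probability tending to one, all $\ell$-edges that start in $\{\ell\ge-d\}$ have length at most $\Lambda r_n$.*

*Proof.* We have $p\ge e^{-Cd}$ on $\{\|y\|^2\le5d\}$. A ball of radius $\varrho$ in this set therefore has $nP$-mass at least $(e^{-C}\varrho/r_n)^d$. The first claim follows from $n\exp(-e^d)\to0$.

For the second, note that $\ell(y)\ge-d$ implies $\|y\|^2\le3d$. Let $\Lambda_1$ be a large constant. If $\|y\|\ge\Lambda_1r_n$, the ball of radius $\Lambda_0r_n$ about $(1-2\Lambda_0r_n/\|y\|)y$ lies in $U_y$, because $\psi_h$ is Lipschitz. If $\|y\|<\Lambda_1r_n$, all of $U_y$ lies within distance $O(r_n)$ of the origin. ∎

**Lemma B.3** (Estimated density). *There is $\epsilon_n=e^{-\omega(d)}$ such that the following hold with probability tending to one.*

*(a) If $\ell(X_i)\ge-d$ and $|\ell(X_i)-\ell(X_j)|>\epsilon_n$, then $\hat p$ and $\ell$ order $X_i$ and $X_j$ in the same way.*

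*(b) Fix $\Lambda$ and $k\le e^{o(d)}$. For each $i\le k$ with $\ell(X_i)\ge-d$, the DPC path from $X_i$ agrees with the $\ell$-path for as long as the latter makes steps of length at most $\Lambda r_n$.*

*Proof.* We may assume $h>0$. The kernel is bounded by $h^{-d}$, and $h^{-d}/n=e^{-\omega(d)}$. Bernstein's inequality conditionally on $X_i$ and a union bound give $\max_i|\hat p(X_i)-p_h(X_i)|\le e^{-\omega(d)}$. Since $p_h\ge e^{-Cd}$ on $\{\ell\ge-d\}$, part (a) follows.

For (b), define the $\eta$-slab at $y$ as $B(y,\Lambda r_n)\cap\{|\ell-\ell(y)|\le\eta\}$. It meets each line parallel to the first nuisance axis in length $O(\sqrt\eta)$, so its $nP$-mass is at most $e^{Cd}\sqrt\eta$.

Explore one $\ell$-path step by step, searching up to distance $\Lambda r_n$. After $e^{O(d)}$ steps, the explored region still has $P$-mass $o(1)$. The current $\eta$-slab therefore contains an unrevealed observation with conditional probability at most $2e^{Cd}\sqrt\eta$.

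Taking $\eta=e^{-4Cd}$ shows that each step, with conditional probability at least $\frac12$, gains at least $\eta$ or ends the exploration. The total gain is at most $d+O(1)$. So the exploration ends within $e^{5Cd}$ steps, except with probability $e^{-\omega(d)}$.

Now take $\eta=\epsilon_n$. Except with probability $e^{-\omega(d)}$, no slab along the path contains an unrevealed observation. In particular, consecutive levels differ by more than $\epsilon_n$, so no slab contains an earlier vertex either. By (a), each step is a DPC step. A union bound over the $k$ paths completes the proof. ∎

## C Proof of Theorem 1

We work at bulk states. If $r=\infty$, we also keep $q$ bounded away from $\frac12$ on the upper side. Let $N_n=d/(r_n+r_n^2)$, so that $N_n\to\infty$, $\bar\tau\asymp1/N_n$ and $N_nv=O(1)$.

**Step 1: The gain.** If $t$ is bounded, (8) shows that $\beta/\sqrt v$ is asymptotically $\mathcal N(t\sqrt q,1)$ conditioned to exceed $t/(2\sqrt q)$. If $t\to\infty$, then $\beta/(\bar av)\to1$ in probability. Recall that $\Gamma=\bar a\beta-t^2/2$. Lemma A.3 transfers these limits to the ideal chain, and Lemma A.2 gives uniform integrability. Since $t/\rho\to1$ with $\rho=\rho(y)$, in both cases
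$$\mathbb E\Gamma=(1+o(1))\,\rho\sqrt q\;G\big(\rho(q-\tfrac12)/\sqrt q\big).$$
In particular, $q\rho^2/\mathbb E\Gamma\to\theta_r(q)$.

Put $\sigma=-\frac12\log q$. Its increment is $(1+o(1))\Gamma/(qd)$. Hence $N_n\mathbb E\Delta\sigma\to c(q)$ for a smooth positive function $c$, and $N_n\mathbb E(\Delta\sigma)^2\to0$.

**Step 2: The signal.** We have $\nabla V\to\nabla\log f$ and $\nabla W\to0$ on compact sets. By (5) and Lemma A.2, given $t$,
$$\mathbb Eu=\mathbb E\tau\,\nabla V(x)+o(v)+O(\bar\tau\sqrt v+\sqrt v/d),\qquad\mathbb Euu^T=vI_s+o(1/N_n).$$
All error terms are $o(1/N_n)$. Averaging over $t$, we obtain
$$N_n\mathbb Eu\to c(q)\Big(1+\frac{\theta_r(q)}{2q}\Big)\nabla\log f(x),\qquad N_n\mathbb Euu^T\to c(q)\theta_r(q)I_s,\qquad N_n\mathbb E\|u\|^4\to0,$$
uniformly on compact sets of $(x,q)$.

**Step 3: Convergence.** These are the hypotheses of the diffusion approximation theorem for Markov chains (Ethier and Kurtz, 1986, Section 7.4). Initially $x\sim f$ and $q\to1$. So the ideal chain $(x,\sigma)$, run at $N_n$ steps per unit time, converges to the diffusion with these coefficients until it leaves a compact set. The limit does not explode before $\sigma_r$, because $\nabla\log f$ is Lipschitz.

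The limiting $\sigma$ is deterministic and strictly increasing, and reparametrizing by it gives (2). Moreover, $\|y\|^2/d=q+O(1/d)$ and $N_n\le e^{o(d)}$. Lemmas B.1 and B.3 transfer the result to the DPC path. Finally, let $R\to\infty$. ∎

## D Proof of Theorem 2

### D.1 The Endpoint of the Limiting Diffusion

**Lemma D.1.** *For $r<\infty$, the solution of (2) converges almost surely to a local mode.*

*Proof.* The case $r=0$ is the gradient flow, so let $r>0$. Since $G(\mu)\sim1/|\mu|$ as $\mu\to-\infty$, the function $\theta_r$ is bounded on $(0,1]$. In the time $T=\int(1+\theta_r/(2q))\,d\sigma$, equation (2) becomes
$$dS=\nabla\log f(S)\,dT+\sqrt{e(T)}\,dB,\qquad e(T)\le2q=O(1/T).$$
Let $dZ=-Z\,dT+\sqrt{e(T)}\,dB$ with $Z_0=0$. Gaussian tail bounds and the Borel–Cantelli lemma give $Z_T\to0$ almost surely. The process $Y=S-Z$ solves $Y'=-Y+\nabla\psi(Y+Z)$. It is therefore a bounded asymptotic pseudotrajectory of the gradient flow. For a gradient flow with finitely many equilibria, such a trajectory converges to one of them (Benaïm, 1999, Theorem 5.7 and Proposition 6.4).

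Take a small ball about a non-modal critical point. Let $E_+\ne\{0\}$ and $E_-$ be the positive and negative eigenspaces of the Hessian there. If two solutions driven by the same noise stay in the ball, their difference $\Delta$ satisfies
$$\frac d{dT}\big(\|\Delta_+\|^2-\|\Delta_-\|^2\big)\ge c\|\Delta\|^2.$$
So they cannot both stay forever if they initially differ by a nonzero vector of $E_+$. Given the noise after an integer time $T_0$, the positions at time $T_0$ that stay forever thus form a null set, by Fubini's theorem. As $S_{T_0}$ has a density and is independent of that noise, convergence to this critical point has probability zero. ∎

### D.2 Main Proof of Theorem 2

Because $\psi_h\to\psi$ in $C^2$ on compact sets, the critical points of $V$ correspond to those of $f$. Let $y_j=(m_{j,n},0)$ be the local maxima of $\ell$. Fix $\lambda_0$ such that the balls $B(y_j,4\lambda_0)$ are disjoint and $\ell$ is uniformly strongly concave on them. Let $\lambda\le\lambda_0$. We work on the event of Lemma B.3(a).

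**Step 1: Centers.** If $r_0$ is small, Lemma B.2 provides an observation within a small multiple of $\lambda$ from $y_j$. The $\hat p$-highest observation $\hat y_j$ in $B(y_j,4\lambda_0)$ then lies within $\lambda/4$ of $y_j$, and it is a center. Every other observation in $B(y_j,\lambda/2)$ has uphill distance less than $\lambda$. Observations with $\ell<-d$ are below the median.

For each remaining observation $y$, the ball $B(y,\lambda)$ contains a ball of radius $c(\lambda)$ on which $\ell\ge\ell(y)+c(\lambda)$. Near a non-modal critical point, this ball is found by moving along an eigenvector with positive eigenvalue. Elsewhere $\|\nabla\ell\|$ is bounded below, and it is found by moving along the gradient. The constants do not depend on $d$. By Lemma B.2, no such $y$ is a center when $r_0$ is small. This proves (a).

**Step 2: A trap.** Choose $a_0>0$ so that $\ell$ on $B(y_j,2a_0)$ exceeds, by a fixed margin, its values on the annulus $\lambda_0\le\|y-y_j\|\le4\lambda_0$. A DPC path that enters $B(y_j,2a_0)$ makes steps of length at most $\lambda$ until it reaches a center. It cannot cross the annulus, so it ends at $\hat y_j$.

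**Step 3: Reaching the trap.** Choose $\eta$ small relative to $a_0$, and then $r_0\le\eta/4$. Put $e=x-m_{j,n}$. Start the ideal chain from a state with $\|e_0\|\le\eta$ and $q_0\le1$, and stop it when $a<a_0$ or $\|e\|>\eta$. Until then the states are regular, $t\le\eta$, and $\bar\tau\lesssim\eta/a_0$.

We have $\|\nabla A(u)\|\lesssim\|e\|+\|u\|$ and $|A(u)|\lesssim(\|e\|+\|u\|)\|u\|$. Hence (5) gives $\|u\|\lesssim\|\xi\|+\tau\|e\|$. Using Lemma A.2 and $\sqrt v/a\le\bar\tau$, we obtain, given $t$,
$$\|u\|_4\lesssim\sqrt v+\bar\tau\|e\|,\qquad\|\mathbb Eu-\mathbb E\tau\,\nabla V(x)\|\lesssim v+\bar\tau\sqrt v+(\eta/a_0)\,\bar\tau\|e\|.$$
Strong concavity and $\mathbb E\tau\gtrsim\bar\tau$ imply $e\cdot\mathbb Eu\le-c\bar\tau\|e\|^2+Cv$. Therefore
$$\mathbb E\|e+u\|^4-\|e\|^4\le-c\bar\tau\|e\|^4+Cv\|e\|^2+Cv^2\le Cv^2/\bar\tau\le Cv\,\mathbb E\Gamma,$$
where the last inequality is Lemma A.2(b).

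Thus $\|e\|^4-Cr_n^2\ell/d$ is a supermartingale. The level can rise by at most $q_0d/2+O(1)$. By optional stopping, the chain stops with $\|e\|>\eta$ with probability at most
$$\eta^{-4}\big\{\|e_0\|^4+Cr_n^2(q_0+1/d)\big\}.\tag{9}$$
Otherwise it stops in the trap. Since $\mathbb E\Gamma\gtrsim r_n^2/d$, the expected number of steps is $O(d^2/r_n^2)\le e^{o(d)}$.

**Step 4: Conclusion.** Run an ideal chain from $P$ until $q\le e^{-2\sigma}$, and then apply Step 3. By Appendix C and Lemma D.1, the bound (9) tends to zero in probability as $n\to\infty$ and then $\sigma\to\infty$. So the starting label and the index of the trap converge jointly to the label of $S_0$ and the index of $S_\infty$.

By Lemmas B.1 and B.3, the same holds for the DPC paths from $X_1$ and $X_2$, with independent limits. Their steps before the trap are shorter than $\lambda$, so they meet no center on the way. The first two moments of each empirical fraction in (b) therefore converge to the stated probability and its square. This proves (b). For $r=0$ the limiting confusion matrix is diagonal, and (1) gives $\mathrm{ARI}\to1$. ∎

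## E Proof of Theorem 3

Here $r>0$, so $\kappa\asymp v\asymp1/N_n$. Weak convergence is not enough for this theorem, because the exact position of a vertex might still reveal where its path began. We first exclude this in TV.

### E.1 Supporting Lemmas

**Lemma E.1.** *There is a function $t_*(\ell)\in[r_n/2,2r_n]$, not depending on $R$, such that the law of $(u,\Gamma)$ is within squared Hellinger distance $o(1/N_n)$ of $\mathcal R_{t_*(\ell)}$, uniformly over bulk states.*

*Proof.* Put $w=\beta/t$. In polar coordinates, Lemma A.3 gives $M_y'(t)\asymp\Psi_\ell(t)$ on $[r_n/2,2r_n]$, where
$$\Psi_\ell(t)=c_{n,\ell}\,t^{d-1}e^{-t^2/2}\int_{t/(2\bar a)}^1e^{\bar atw}(1-w^2)^{(D-3)/2}\,dw$$
and $c_{n,\ell}$ depends only on $n$ and $\ell$.

Within distance $d^{-1/2}$ of the left endpoint, the logarithmic derivative of the integrand is at least $-C\sqrt d(1+t)$. The normalized density at that endpoint is thus $O(\sqrt d(1+t))$. It follows that
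$$t\,\partial_t\log\Psi_\ell\ge d-O(1+t^2)\ge d/2.$$
So $F(t)=\int_{r_n/2}^t\Psi_\ell$ satisfies $F(\lambda t)\ge\lambda^{d/2}F(t)$ whenever $\lambda\ge1$ and both arguments are in range. Define $t_*$ by $F(t_*)=1$, which is possible by (3). Then $|t/t_*-1|\le d^{-0.9}$, except with probability $O(e^{-cd^{0.1}})=o(1/N_n)$.

It remains to compare $\mathcal R_t$ with $\mathcal R_{t_*}$. We bound the Fisher information with respect to $\log t$. The conditional Gaussian law of $u$ contributes $O(1)$. Up to centering, the score of $\Gamma$ is
$$(D-3)\,\frac{w(w-t/\bar a)}{1-w^2}.$$
By strong log-concavity, $w$ satisfies a Poincaré inequality with constant $1/(D-3)$. The variance of the score is therefore at most
$$Cd\;\mathbb E\big[(w+t/\bar a)^2(1-w^2)^{-4}\big]\lesssim d\kappa.$$
Here we used $\mathbb Ew^2\lesssim\kappa$, and the region $w>\frac12$ contributes $O(e^{-cd})$ by (8). The squared Hellinger distance between the two reference laws is thus $O(d^{-1.8}\,d\kappa)=o(1/N_n)$. Combine this with Lemma A.3 and average over $t$. ∎

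Fix $\epsilon>0$ and $\frac12<q_2<q_1<1$. Run the ideal chain from $P$ in two stages, first until $q\le q_1$ and then until $q\le q_2$. Abort at a non-regular state, or if a stage takes more than $CN_n$ steps. By Appendix C, we can choose $R$ and $C$ so that the abort probability is at most $\epsilon$.

Let $Y_*$ be the first vertex with $q\le q_1$, and set $Y_*=\dagger$ if there is none. Let $\pi(Y_*)$ be the conditional law of the starting label given $Y_*$.

**Lemma E.2** (Loss of the label).

*(a) Let $r<\infty$, $q_1=\frac34$ and $q_2=\frac23$. There are labels $j\ne j'$ and a constant $c_0>0$ such that, for all small $\epsilon$, $\mathbb E\min\{\pi_j(Y_*),\pi_{j'}(Y_*)\}\ge c_0$.*

*(b) If $r=\infty$ and $q_1$ is close enough to $\frac12$, then $\mathbb E\sum_j|\pi_j(Y_*)-\pi_j|\le C\epsilon$, with $C$ independent of $\epsilon$.*

*Proof.* The nuisance direction of $Y_*$ is uniform and independent of the $(x,\ell)$-path, so only $(x,\ell)$ matters. Define a *reference chain* with transitions $\mathcal R_{t_*(\ell)}$, started from independent $x_0\sim f$ and $\ell_0=-\chi_D^2/2$. Run it until the first step $\nu$ with $q\le q_1$.

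A bounded shift changes the law of $\chi^2_D$ by $o(1)$ in TV, so the two initial laws are close. By Lemma E.1, the Hellinger affinity over $CN_n$ steps is at least $(1-o(1/N_n))^{CN_n}\to1$. We may therefore use the reference chain, at a cost of $\epsilon+o(1)$ in TV.

Its level sequence is independent of $x_0$. Given the levels,
$$x_{k+1}=x_k+\tau_k^\circ\nabla V(x_k)+v_k\nabla W(x_k)+\sqrt{v_k}\,Z_k,\tag{10}$$
where the coefficients are deterministic and the $Z_k$ are i.i.d. standard normal. Let $T_k=\sum_{i<k}v_i$.

(a) By (8), the gains have bounded moments and means bounded below. Hence $\nu\asymp d$ with probability tending to one. With probability at least $\frac12$, the levels therefore satisfy
$$T_\nu\ge c\quad\text{and}\quad\sum_{k<\nu}(\tau_k^\circ+v_k)^2/v_k\le C,$$
with constants that do not depend on $\epsilon$. Fix such levels.

If $x_k$ solves (10) from $x$, then $x_k+(1-T_k/T_\nu)(x'-x)$ starts at $x'$ and has the same endpoint. Its drift differs from that in (10) by $O((\tau^\circ_k+v_k)\|x-x'\|)$. Its relative entropy with respect to (10) started at $x'$ is thus $O(\|x-x'\|^2)$. By Pinsker's inequality, the endpoint laws from $x$ and $x'$ are within $C\|x-x'\|$ in TV.

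The closures of the basins cover the connected set $\mathbb R^s$, so two of them meet. A small ball about a common point intersects both $\mathcal C_j$ and $\mathcal C_{j'}$ in positive measure. Any two starting points in it have endpoint laws within $\frac12$ in TV. The measures $\mathbb P(\text{label}=j,\,Y_*\in\cdot)$ and $\mathbb P(\text{label}=j',\,Y_*\in\cdot)$ therefore have overlap bounded below. This is the claim.

(b) By (8), $\tau_k^\circ/v_k\to1$ in conditional $L^2$, uniformly for $q\in[q_1,\frac32]$. Also $q_{k+1}-q_k=-(2q_k\tau_k^\circ-v_k)$. Hence, in probability,
$$T_\nu\to\tfrac12\log\frac1{2q_1-1},\qquad\sum_{k<\nu}\frac{(\tau_k^\circ-v_k)^2}{v_k}\to0.$$
Given such levels, interpolate (10) with a Brownian motion and a piecewise constant drift. Compare it with
$$dS=\nabla\log f(S)\,dT+dB.$$
The field $\nabla V+\nabla W=\nabla\log f$ is Lipschitz, $\max_kv_k\to0$, and the $x_k$ have bounded second moments. So the expected integral of the squared difference of the drifts tends to zero. By Girsanov's theorem, the two laws on $[0,T_\nu]$ are within $o(1)$ in TV.

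This Langevin diffusion converges in TV to its stationary law from every starting point (Roberts and Tweedie, 1996, Theorem 2.1). When $q_1$ is close to $\frac12$, the time $T_\nu$ is large. The endpoint is then within $\epsilon$ of being independent of $x_0$. ∎

### E.2 Main Proof of Theorem 3

By Lemmas A.2, B.1 and B.3, the first step from $X_1$ moves the signal by $o_P(1)$. The basins are open and have full measure, so the fraction of edges between different basins tends to zero.

For (a) and (b), choose $q_1,q_2$ as in Lemma E.2 and put $k=K_nd$.

**Step 1: Conditional independence of the labels.** Follow the $\ell$-paths from $X_1,\dots,X_k$ through the two stages. By Lemma B.1, we may treat them as independent ideal chains. Call the part of a path from $Y_*$ onward its *visible part*.

Let $U^+=\{q\le q_2\}$, so that $P(U^+)\to0$. Given the paths, the other observations in $U^+$ are within $o(1)$ in TV of a Poisson process with intensity $np$ on $U^+\setminus\mathcal H$. Indeed, their number is binomial with success probability $o(1)$, and its mean differs from $nP(U^+\setminus\mathcal H)$ by a factor $1+O(e^{Cd}/n)$.

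On a ball of radius $2r_n$ about a regular vertex, $\ell$ varies by $o(d)$. So the first-stage balls miss $U^+$, and $\mathcal H\cap U^+$ is determined by the visible parts. Let $\mathcal G$ be generated by the visible parts and the set of observations in $U^+$. By the Markov property, up to $o(1)$ in TV, the $k$ labels are independent given $\mathcal G$, with laws $\pi(Y_{*,i})$.

**Step 2: Counting the possible clusterings.** Let $I$ be the set of indices whose stopped paths reach $U^+$. It is $\mathcal G$-measurable, and $|I|\ge(1-2\epsilon)k$ with probability tending to one. These paths are disjoint until they reach $U^+$, and their continuations are $\mathcal G$-measurable. By Lemmas B.2 and B.3, they agree with the DPC paths all the way to the $\ell$-highest observation, where they have all merged.

For each edge of the DPC tree, consider the set of $i\in I$ whose paths use it. Any two such sets are nested or disjoint. The nonempty ones, together with $I$ and the singletons, form a $\mathcal G$-measurable family of at most $2k$ sets. Two indices share a cluster exactly when each deleted edge is used by both paths or by neither. So every deletion of at most $K_n$ edges induces on $I$ one of at most $(2k+1)^{K_n}$ partitions, all of them $\mathcal G$-measurable.

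**Step 3: Pair frequencies.** Fix one of these partitions. Given $\mathcal G$, its pair frequencies on $I$ are functions of independent labels with bounded differences $O(1/k)$. Since $K_n\log k=o(k)$, McDiarmid's inequality shows that they are within $o_P(1)$ of their conditional means, simultaneously for all the partitions.

In case (a), let $w_i=\min\{\pi_j(Y_{*,i}),\pi_{j'}(Y_{*,i})\}$. Two labels agree with conditional probability at least $w_iw_{i'}$, and they differ with at least the same probability. By Lemma E.2 and the law of large numbers, for small $\epsilon$ every partition has
$$F_1+F_2-2F_{12}\ge c_0^2/2-o_P(1).$$
In case (b), the same lemma gives, for every partition,
$$\Big|F_1-\sum_j\pi_j^2\Big|+\Big|F_{12}-F_2\sum_j\pi_j^2\Big|\le C\epsilon+o_P(1).$$

**Step 4: Return to the full sample.** Choose a deletion that attains $\mathrm{ARI}_n^*(K_n)$, as a function of the unordered sample. Given the unordered sample, $X_1,\dots,X_k$ form a uniform subsample. The pair frequencies on this subsample differ from those on the full sample by $O_P(k^{-1/2})$. Restricting to $I$ changes them by $O(\epsilon)$.

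By (1), case (a) follows by fixing a small $\epsilon$. In case (b), $\mathrm{ARI}_n^*(K_n)\le C\epsilon+o_P(1)$ for every $\epsilon$, while deleting no edge gives $\mathrm{ARI}=0$. ∎

## F Proof of Proposition 4

Call an observation *upper* if $\ell>-D/2$, and *lower* otherwise. Each class has asymptotic proportion $\frac12$. Fix $y=(x,z)$, independent of the sample, with $\|x\|\le R$ and $|a^2-D|\le R\sqrt D$. Let $(x_1,z_1)$ be its nearest observation and $T$ the squared distance to it.

**Step 1: The nearest observation is upper.** Let $g$ be the noncentral chi-square density of $\|Z-z\|^2$, where $Z\sim\mathcal N(0,I_D)$. It is unimodal, with mode $2D+O(\sqrt D)$. For a small $c>0$ and every fixed $M$, we have $2cd\le T\le2D-M\sqrt D$ with probability tending to one. The lower bound follows from a volume estimate and $\log n=O(d)$. The upper bound follows from the central limit theorem.

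For large $M$, the density $g$ is thus increasing on $[0,T]$. Polar coordinates give
$$(\log g)'(T')\le\frac D{2T'}+\frac a{2\sqrt{T'}}\le C\qquad\text{for }T'\ge cd.$$
Given $T$, the density of $x_1$ is proportional to $f(x_1)g(T-\|x_1-x\|^2)$, so it is at most $Cf$. In particular, $x_1=O_P(1)$.

Given also $T'=\|z_1-z\|^2$, the inward component $b$ of $z_1-z$ has the strongly log-concave density proportional to $e^{ab}(T'-b^2)^{(D-3)/2}$. So $b=\vartheta a+O_P(1)$, where $\vartheta>0$ solves $T'=\vartheta^2a^2+\vartheta(D-3)$. The range of $T'$ forces $c\le\vartheta\le1-cM/\sqrt D$. Hence
$$\|z_1\|^2=a^2-2ab+T'=D\{1-\vartheta(1-\vartheta)\}+O_P(\sqrt D).$$
Letting $M\to\infty$ shows that the nearest observation is upper with probability tending to one.

**Step 2: The nearest observation is stable.** Move $x$ by at most $\eta$. Another observation, with signal $x_2$, can become the nearest only if its squared distance from $y$ was at most $T+2\eta\|x_2-x_1\|$. Given $(T,x_1)$, the expected number of such observations is at most
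$$Cn\,g(T)\int\eta\|x_2-x_1\|\,e^{C\eta\|x_2-x_1\|}f(x_2)\,dx_2.$$
Moreover, $ng(T)\lesssim nP(B(y,\sqrt T))=O_P(1)$. So the probability that the nearest observation changes tends to zero as $n\to\infty$ and then $\eta\to0$.

**Step 3: Conclusion.** Condition on the upper observations, so that the lower ones are i.i.d. By Step 1, all but $o_P(n)$ lower observations have their nearest upper observation as parent. A deletion of at most $K_n$ edges induces one of at most $(n+1)^{K_n}$ partitions of the upper observations. Up to $o_P(n)$ exceptions, it extends to the lower ones by nearest neighbors.

Take a ball of diameter $\eta$ that meets two basins $\mathcal C_j$ and $\mathcal C_{j'}$. Draw $x$ and $x'$ from $f$ restricted to the two intersections. Draw a common Gaussian $z$ conditioned on $\sqrt D\le\|z\|^2-D\le2\sqrt D$, so that $(x,z)$ and $(x',z)$ are lower points. If $\eta$ is small, Steps 1 and 2 and Markov's inequality give an event of probability at least $1-\epsilon$, determined by the upper observations, on which these two points have the same nearest upper observation with conditional probability at least $\frac12$.

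When they do, a third lower point with label $j$ forms a wrongly classified pair with exactly one of them. So each candidate partition misclassifies a random lower pair with probability at least some $c>0$. McDiarmid's inequality and $K_n\log n=o(n)$ make this bound hold empirically for all candidates at once. The claim follows from (1). ∎

## G Proof of Proposition 6

Suppose that the current vertex $y$ is a bulk state, and let $y^+=y+\eta_n\nabla\log p(y)$. Since $r_n=o(\eta_n\sqrt d)$, every point of $B(y^+,\Lambda_0r_n)$ has nuisance norm $(1-\eta_n+o(\eta_n))a$, and it has higher density than $y$. These balls are therefore disjoint along the path and contain no earlier vertex. The nuisance norm stays of order $\sqrt d$ for $T/\eta_n\le e^{o(d)}$ steps.

Given the past, the unrevealed observations are i.i.d. from $P$ conditioned off a subset of the earlier balls. By the mass bound in Lemma B.2, the current ball contains one of them, except with probability $\exp(-e^d)$. The next vertex is then the observation nearest to $y^+$.

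Condition on its distance from $y^+$ and on its component along $z$. The remaining displacement lies on a sphere of radius at most $\Lambda_0r_n$ in $\mathbb R^{d-1}$. Its law is the uniform law reweighted by $e^{O(\|u\|)}$, where $u$ is its signal part. Hence $\mathbb E\|u\|\lesssim r_n/\sqrt d=o(\eta_n)$.

Until $\|x_k\|$ exceeds $R$, we thus have
$$x_{k+1}=x_k+\eta_n\nabla\log f(x_k)+u_k,\qquad\sum_{k\le T/\eta_n}\|u_k\|=o_P(1).$$
Apply the discrete Grönwall inequality and let $R\to\infty$. ∎
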